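# Sketching an Unconditional Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unconditional norm in $\mathbb R^d$ can be estimated within a factor of $\alpha$, where $1\le\alpha\le\sqrt d$, from $O(\alpha^{-2}d\ln d)$ random linear measurements. For $\ln^2 d\le \alpha\le d^{1/2-\epsilon}$ we show that the norm $\ell^\infty$ requires that many measurements, up to a factor depending only on $\epsilon$. Thus, in this range, no unconditional norm is harder to sketch than $\ell^\infty$.

*Key words and phrases:* norm, unconditional basis, linear sketch, data stream, Lozanovskii's theorem.

## 1. Introduction and the Main Result

How many linear measurements of an unknown vector $x\in\mathbb R^d$ are needed to estimate a given norm of $x$? A *linear sketch of size $m$* consists of a random $m\times d$ matrix $A$, whose distribution does not depend on $x$, and a rule which computes a number $F$ from $Ax$ and the random choices made. The sketch *approximates* $\|\cdot\|$ *within a factor of* $\alpha$ if
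$$\mathbf P\bigl\{\|x\|\le F\le\alpha\|x\|\bigr\}\ge \tfrac23\quad\text{for every}\quad x\in\mathbb R^d .$$
Since $Ax$ is easy to update when a coordinate of $x$ changes, such sketches are the basic tool for computing with data streams.

John's theorem [12] and the $\ell^2$ sketch of [1] give the factor $O(\sqrt d)$ for any norm with $O(1)$ measurements, while $d$ measurements give the exact value. The problem is what happens in between. For $\ell^\infty$, a streaming algorithm needs $\Omega(d/\alpha^2)$ bits, see [14] and [4]. Błasiok, Braverman, Chestnut, Krauthgamer and Yang [5] determined, up to powers of $\ln d$, the space needed for each norm invariant under sign changes and permutations of the coordinates. In particular, $\alpha^{-2}d\ln^{O(1)}d$ always suffices for those norms. One would like to know whether the same is true without the symmetry.

We settle this question for *unconditional* norms, that is, norms invariant under sign changes only. Equivalently, $\|x\|\le\|y\|$ whenever $|x_i|\le|y_i|$ for all $i$. We do not settle it for arbitrary norms.

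**(1.1) Theorem.** *There is an absolute constant $C$ with the following property. Let $\|\cdot\|$ be an unconditional norm in $\mathbb R^d$, $d\ge2$, and let $1\le\alpha\le\sqrt d$. Then there is a linear sketch of size at most*
$$C\,\frac{d}{\alpha^2}\,\ln d$$
*which approximates $\|\cdot\|$ within a factor of $\alpha$.*

Section 2 contains the proof. In Section 3 we show that the bound is sharp, logarithm included, for $\ln^2d\le\alpha\le d^{1/2-\epsilon}$ and any fixed $\epsilon>0$.

The method of [5], which builds on [10], estimates how many coordinates of $x$ have each order of magnitude. This information is not enough here. For example, consider the largest $\ell^1$ norm of a row of a $\sqrt d\times\sqrt d$ matrix. The indicator of a row and the indicator of a column have the same coordinates up to order, but their norms differ by a factor of $\sqrt d$. Mixed norms of this particular kind were studied in [11] and [2].

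The sketch of Theorem 1.1 is easy to use. Each column of $A$ has $O(\ln d)$ non-zero entries, and computing $F$ takes a single evaluation of the norm. To set up the sketch, one solves one convex program and computes the norms of the basis vectors.

The theorem also applies to set functions $g(T)=\max_{c}\sum_{i\in T}c_i$, where $c$ ranges over a finite set of non-negative vectors. These include all monotone submodular functions with $g(\emptyset)=0$. Indeed, once the elements $i$ with $g(\{i\})=0$ are discarded, $g(T)$ is the value of the unconditional norm $\max_c\sum_i c_i|x_i|$ on the indicator of $T$. Hence $O(\alpha^{-2}d\ln d)$ counters suffice to estimate $g(T)$ within a factor of $\alpha$ for a set $T$ presented by insertions and deletions.

## 2. Proof of Theorem 1.1

Let us fix $1\le\beta\le\sqrt d$ and let $k=\lceil d/\beta^2\rceil$. We construct a sketch of size $O(k\ln d)$ which approximates the norm within a factor of $C_1\beta$, where $C_1$ is an absolute constant. This suffices: if $\alpha\ge C_1$, we take $\beta=\alpha/C_1$, and if $\alpha<C_1$, we take $A$ to be the identity matrix.

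We begin with a normalization due to Lozanovskii [13]. Choose a point of the unit ball with positive coordinates whose product is as large as possible. Rescaling the coordinates, we may assume that this point is $(1,\ldots,1)$. If $x$ is a non-negative vector in the unit ball, the derivative of $\sum_i\ln(1-t+tx_i)$ at $t=0$ is not positive, so $\sum_ix_i\le d$. Since the norm is unconditional, we obtain
$$\frac1d\|x\|_1\le\|x\|\le\|x\|_\infty\quad\text{for all}\quad x\in\mathbb R^d. \tag{2.1}$$
Let $e_1,\ldots,e_d$ be the standard basis and let $\rho_i=\|e_i\|$. Then $\rho_i\le1$ and $\rho_i|x_i|\le\|x\|$. Together with (2.1), this gives
$$\sum_{i=1}^d\rho_ix_i^2\le\|x\|\,\|x\|_1\le d\|x\|^2. \tag{2.2}$$

We need the following standard combination of the sketches of [6], [8] and [9].

**(2.3) Lemma.** *Let $q=1$ or $q=2$. From $O(k\ln d)$ random linear measurements of $y\in\mathbb R^d$ one can compute a vector $\tilde y$ and a number $\eta\ge0$, both positively homogeneous in $y$, such that for each $y$, with probability at least $0.98$,*
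$$\|\tilde y-y\|_\infty\le\eta\le C_0\,k^{-1/q}\|y\|_q .$$
*Here $C_0$ is an absolute constant.*

*Proof.* Distribute the indices independently at random among $10k$ classes, choose independent random signs $\sigma_j$, and measure the sum of $\sigma_jy_j$ over each class. As an estimate of $y_i$, take $\sigma_i$ times the sum over the class of $i$. The $q$-th absolute moment of the error is at most $\|y\|_q^q/(10k)$. Hence the error is at most $k^{-1/q}\|y\|_q$ with probability at least $0.9$. Let $\tilde y_i$ be the median of $O(\ln d)$ independent estimates. Then $\|\tilde y-y\|_\infty\le k^{-1/q}\|y\|_q$ with probability at least $0.99$.

We also measure $\sum_j\gamma_jy_j$, where the $\gamma_j$ are independent standard Cauchy variables if $q=1$ and standard Gaussian variables if $q=2$. This sum is distributed as $\gamma_1\|y\|_q$, and $1/200\le|\gamma_1|\le200$ with probability at least $0.99$. We let $\eta=200k^{-1/q}\bigl|\sum_j\gamma_jy_j\bigr|$. $\square$

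Now we describe the sketch. Let $u_1,\ldots,u_d$ be independent and uniformly distributed in $(0,1]$, and let
$$S=\Bigl\{i:\ u_i\le\frac{120}{\beta}\Bigr\}\quad\text{and}\quad w_i=\min\Bigl\{1,\ \beta\rho_i,\ \frac{\rho_i}{u_i}\Bigr\}.$$
Given $x$, we define vectors $y$ and $z$, which depend linearly on $x$, by
$$y_i=\begin{cases}x_i&\text{if } i\in S\\0&\text{otherwise}\end{cases}\qquad\text{and}\qquad z_i=w_ix_i .$$
Subsampling followed by hashing goes back to [10], and dividing the coordinates by uniform random variables is the precision sampling of [2]. The two truncations in $w_i$ will control the $\ell^2$ and $\ell^\infty$ norms of $z$ respectively.

Using fresh randomness, we apply Lemma 2.3 to $y$ with $q=1$ and to $z$ with $q=2$. We obtain $\tilde y,\eta_1$ and $\tilde z,\eta_2$. Let $v$ be the vector with coordinates $v_i=\max\{0,|\tilde y_i|-\eta_1\}$ and let
$$F=6\beta\|v\|+12\eta_1+9\|\tilde z\|_\infty+9\eta_2. \tag{2.4}$$

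If $x=0$ then $F=0$, so by homogeneity we may assume that $\|x\|=1$. With probability at least $0.96$, the conclusion of Lemma 2.3 holds in both applications. In that case
$$\max\{0,|y_i|-2\eta_1\}\le v_i\le|y_i|\quad\text{for all } i\qquad\text{and}\qquad\bigl|\,\|\tilde z\|_\infty-\|z\|_\infty\bigr|\le\eta_2. \tag{2.5}$$

First, we bound $F$ from above. By (2.1), we have $\mathbf E\|y\|_1\le120d/\beta$. Furthermore,
$$\mathbf E\,w_i^2\le\rho_i+\int_{\rho_i}^1\frac{\rho_i^2}{u^2}\,du\le2\rho_i,$$
so $\mathbf E\|z\|_2^2\le2d$ by (2.2). By Markov's inequality, with probability at least $0.9$ we have
$$\|y\|_1\le\frac{2400d}{\beta}\quad\text{and}\quad\|z\|_2^2\le40d .$$
Since $d/k\le\beta^2$, Lemma 2.3 then gives $\eta_1\le2400C_0\beta$ and $\eta_2\le7C_0\beta$. By (2.5), we have $\|v\|\le\|x\|=1$. Also, $|z_i|\le\beta\rho_i|x_i|\le\beta$ for all $i$. Therefore,
$$F\le15\beta+12\eta_1+18\eta_2\le C_1\beta. \tag{2.6}$$

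Next, we bound $F$ from below. Let $f=(f_1,\ldots,f_d)$ be a linear functional of dual norm $1$ such that $f(x)=1$. Changing signs, we see that
$$\sum_{i=1}^d|f_ib_i|\le\|b\|\quad\text{for all}\quad b\in\mathbb R^d. \tag{2.7}$$
Let $c_i=|f_ix_i|$. It follows that $\sum_ic_i=1$ and that $c_i\le\rho_i|x_i|$. We partition the indices into three sets:
$$I_0=\bigl\{i:\ |x_i|\le\tfrac13\bigr\},\qquad I_1=\bigl\{i\notin I_0:\ c_i\le\tfrac1\beta\bigr\},\qquad I_2=\bigl\{i\notin I_0:\ c_i>\tfrac1\beta\bigr\}.$$
Applying (2.7) and (2.1) to the restriction of $x$ onto $I_0$, we get $\sum_{i\in I_0}c_i\le1/3$. Hence one of the following two cases holds, and which one does not depend on the random choices.

*Case 1: $\sum_{i\in I_1}c_i\ge1/3$.* Let
$$\zeta=\sum_{i\in I_1\cap S}c_i .$$
If $\beta\le120$, then $S$ contains all indices and $\zeta\ge1/3$. If $\beta>120$, then $\mathbf E\zeta\ge40/\beta$ and $\operatorname{var}\zeta\le\beta^{-1}\mathbf E\zeta$. By Chebyshev's inequality,
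$$\mathbf P\bigl\{\zeta<\tfrac12\mathbf E\zeta\bigr\}\le\frac{4}{\beta\,\mathbf E\zeta}\le0.1 .$$
Either way, $\zeta\ge1/(3\beta)$ with probability at least $0.9$.

Suppose that this happens and that (2.5) holds. If $\eta_1\ge1/12$, then $F\ge1$. Otherwise, for $i\in I_1\cap S$ we have $v_i\ge|x_i|-1/6\ge|x_i|/2$. Then (2.7) gives $\|v\|\ge\zeta/2\ge1/(6\beta)$, and again $F\ge1$.

*Case 2: $\sum_{i\in I_2}c_i\ge1/3$.* The probability that $u_i>9c_i$ for all $i\in I_2$ is at most
$$\exp\Bigl\{-9\sum_{i\in I_2}c_i\Bigr\}\le e^{-3}<0.1 .$$
If $u_i\le9c_i$ for some $i\in I_2$, then
$$|z_i|=\min\Bigl\{|x_i|,\ \beta\rho_i|x_i|,\ \frac{\rho_i|x_i|}{u_i}\Bigr\}\ge\min\Bigl\{\frac13,\ \beta c_i,\ \frac{c_i}{u_i}\Bigr\}\ge\frac19 .$$
If (2.5) holds as well, we get $F\ge9\|z\|_\infty\ge1$.

Adding the probabilities of the exceptional events, we conclude that $1\le F\le C_1\beta$ with probability at least $1-0.04-0.1-0.1>2/3$. $\square$

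## 3. A Matching Lower Bound

The logarithm in Theorem 1.1 is already needed for $\ell^\infty$.

**(3.1) Theorem.** *There is an absolute constant $c>0$ with the following property. If $d\ge3$ and $\ln^2d\le\alpha\le\sqrt d$, then every linear sketch which approximates $\|\cdot\|_\infty$ in $\mathbb R^d$ within a factor of $\alpha$ has size at least*
$$c\,\frac{d}{\alpha^2}\,\ln\frac{d}{\alpha^2}.$$

Following the argument of Andoni, Nguyễn, Polyanskiy and Wu [3] for $\ell^p$ norms, we hide one large coordinate in random noise and estimate a $\chi^2$ distance. Their noise is Gaussian. Its $\ell^\infty$ norm is of order $\sqrt{\ln d}$, which here would cancel the logarithm we want. We therefore use bounded noise. To do so, we replace the large coordinate by a vector which has small coordinates and yields the same measurements. That is the purpose of the next lemma, a version of the reweighting lemma of [7].

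**(3.2) Lemma.** *Let $A$ be an $m\times d$ matrix and let $\tau>0$. Then there exist a set $G$ of at least $d-m/\tau$ indices and a $d\times d$ matrix $T$ of Euclidean operator norm at most $1$ such that*
$$ATe_i=Ae_i,\qquad\|Te_i\|_\infty\le\tau\qquad\text{and}\qquad\|Te_i\|_2^2\le\tau\qquad\text{for all}\quad i\in G.$$

*Proof.* Let $a_1,\ldots,a_d$ be the columns of $A$ and let $\epsilon>0$. On the orthant $s_1,\ldots,s_d\le0$, the function
$$\Phi(s)=\ln\det\Bigl(\epsilon I+\sum_ie^{s_i}a_ia_i^{\top}\Bigr)-\tau\sum_is_i$$
tends to $+\infty$ at infinity, so it attains its minimum at some point $s$. Let $W$ be the diagonal matrix with entries $e^{s_i/2}$, let $B=AW$, and let
$$P=B^{\top}(\epsilon I+BB^{\top})^{-1}B .$$
Then $P$ is symmetric, its eigenvalues lie in $[0,1]$, and its trace is at most $m$. Moreover, $\partial\Phi/\partial s_i=P_{ii}-\tau$. Hence $P_{ii}\le\tau$ for all $i$, with equality if $s_i<0$. It follows that the set $G=\{i:\ s_i=0\}$ has at least $d-m/\tau$ elements.

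Let $T=WP$. The operator norm of $T$ is at most $1$, and
$$|T_{li}|\le\sqrt{P_{ll}P_{ii}}\le\tau\quad\text{and}\quad\|Te_i\|_2^2\le(P^2)_{ii}\le\tau .$$
Finally,
$$AT=BP=B-\epsilon(\epsilon I+BB^{\top})^{-1}B,$$
where the last term has operator norm at most $\sqrt\epsilon/2$, and $Be_i=Ae_i$ for $i\in G$. It remains to let $\epsilon\to0$ along a sequence for which $G$ is constant and $T$ converges. $\square$

*Proof of Theorem 3.1.* Let $k=d/\alpha^2$. The size $m$ of the sketch is at least $1$. Hence, decreasing $c$, we may assume that $k$, and therefore $d$, exceeds a large absolute constant. Suppose that $m<ck\ln k$.

Let $h(t)=\kappa(1-t^2)^3$ for $|t|\le1$ and $h(t)=0$ otherwise, where $\kappa>0$ is such that $\int h^2=1$. Then $h$ is twice continuously differentiable and $(h')^2/h$ is bounded on $(-1,1)$. Let $J=4\int(h')^2$. We require that $180c\le1$ and $180cJ\le1/2$.

Let $\xi\in\mathbb R^d$ have independent coordinates with density $h^2$, and let $\mu$ be its distribution. Let $\lambda=\alpha+2\le3\alpha$ and let
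$$x=\xi+\sigma\lambda e_i,$$
where the index $i$ and the sign $\sigma$ are chosen uniformly and independently. Then $\|\xi\|_\infty\le1$ and $\|x\|_\infty>\alpha$. Thus the event $F>\alpha$ has probability at most $1/3$ for the input $\xi$ and at least $2/3$ for the input $x$. Fixing the random choices of the sketch, we obtain an $m\times d$ matrix $A$ such that the total variation distance between the distributions of $A\xi$ and $Ax$ is at least $1/3$. We show that there is no such matrix.

We apply Lemma 3.2 with $\tau=20m/d$, so that $|G|\ge0.95d$. Let
$$b_i=\lambda Te_i,\qquad\delta=\lambda\tau\qquad\text{and}\qquad r=\lambda^2\tau\le180c\ln k .$$
For $i\in G$ we have
$$A(\xi+\sigma\lambda e_i)=A(\xi+\sigma b_i),\qquad\|b_i\|_\infty\le\delta,\qquad\|b_i\|_2^2\le r \tag{3.3}$$
and
$$\sum_{j\in G}\langle b_i,b_j\rangle^2\le\lambda^2\|T^{\top}b_i\|_2^2\le\lambda^2r. \tag{3.4}$$

Next, we replace the shifts of $\mu$ by simpler measures. Let $\psi=-2h'/h$ at the points where $h>0$ and $|h'/h|\le1/(4\delta)$, and let $\psi=0$ elsewhere. Then $\psi$ is odd, $\delta|\psi|\le1/2$, and $J'=\int\psi^2h^2\le J$. In particular, $(1+u\psi)h^2$ is a probability density for $|u|\le\delta$. For such $u$, we write
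$$h(\cdot-u)-h\sqrt{1+u\psi}=\bigl(h(\cdot-u)-h+uh'\bigr)-u\Bigl(h'+\frac{h\psi}{2}\Bigr)+h\Bigl(1+\frac{u\psi}{2}-\sqrt{1+u\psi}\Bigr).$$
The first term has $L^2$ norm at most $u^2\|h''\|_{L^2}$. The second and third terms vanish outside $(-1,1)$. The second is non-zero only where $|h'/h|>1/(4\delta)$, so its absolute value is at most $4\delta|u|(h')^2/h$. The absolute value of the third is at most $u^2\psi^2h\le4u^2(h')^2/h$. Hence, for an absolute constant $C_2$,
$$\bigl\|h(\cdot-u)-h\sqrt{1+u\psi}\bigr\|_{L^2}\le C_2\delta|u|. \tag{3.5}$$

For a vector $b$ with coordinates $b(1),\ldots,b(d)$ in $[-\delta,\delta]$, let $\mu_b$ be the product measure whose $l$-th factor has density $(1+b(l)\psi)h^2$. The $L^2$ distance between the square roots of two densities bounds their total variation distance, and its square is subadditive for products. By (3.3) and (3.5), for $i\in G$ the total variation distance between $\mu_{\sigma b_i}$ and the distribution of $\xi+\sigma b_i$ is therefore at most
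$$C_2\delta\sqrt r=\frac{C_2r^{3/2}}{\lambda}\le\frac{C_2}{\sqrt{\ln d}}. \tag{3.6}$$
Here we used that $r\le\ln d$ and $\lambda\ge\ln^2d$.

Let $\nu$ be the average of the measures $\mu_{\sigma b_i}$ over $i\in G$ and $\sigma=\pm1$. Below, $\mathbf E$ denotes the average over $i,j\in G$ and $\sigma,\sigma'=\pm1$. Since $J'\delta^2\le1/4$, all factors in the following product are positive, and we get
$$\int\Bigl(\frac{d\nu}{d\mu}\Bigr)^2d\mu=\mathbf E\prod_{l=1}^d\bigl(1+\sigma\sigma'J'\,b_i(l)\,b_j(l)\bigr)\le\mathbf E\cosh\bigl(J\langle b_i,b_j\rangle\bigr).$$
We have $\cosh t-1\le t^2e^{|t|}$, $\ |\langle b_i,b_j\rangle|\le r$ and $e^{Jr}\le\sqrt k$. Using (3.4), we obtain
$$\int\Bigl(\frac{d\nu}{d\mu}-1\Bigr)^2d\mu\le J^2\sqrt k\,\frac{\lambda^2r}{|G|}\le\frac{10J^2\ln k}{\sqrt k}. \tag{3.7}$$

The index $i$ in the definition of $x$ lies outside $G$ with probability at most $1/20$. Also, applying $A$ does not increase the total variation distance. By (3.3), (3.6) and (3.7), the distance between the distributions of $Ax$ and $A\xi$ is thus at most
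$$\frac1{20}+\frac{C_2}{\sqrt{\ln d}}+\Bigl(\frac{10J^2\ln k}{\sqrt k}\Bigr)^{1/2}.$$
This is smaller than $1/3$ when $k$ is large, a contradiction. $\square$

If $\alpha\le d^{1/2-\epsilon}$, then $\ln(d/\alpha^2)\ge2\epsilon\ln d$. Hence for $\ln^2d\le\alpha\le d^{1/2-\epsilon}$ the bounds of Theorems 1.1 and 3.1 differ by a factor depending only on $\epsilon$.
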